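\documentclass[aps,prd,nofootinbib,notitlepage,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\rr}{\hat r}

\begin{document}

\title{A Carter constant forces separability in deformed black-hole spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The separable metric of Benenti and Francaviglia, adopted by Papadopoulos and Kokkotas, is widely regarded as the most general Kerr deformation with a Carter constant. Its derivation assumes an alignment of the Killing tensor that already implies circularity. An explicit example shows that this assumption cannot be dropped in general. We prove that it can be dropped for smooth, asymptotically flat black holes with a bifurcate Killing horizon, without using field equations. A Carter constant then forces the whole exterior to be circular and separable, in coordinates fixed in advance by the metric, and the constant is unique. For a rotating black hole the same holds up to a conformal factor, even if the constant is conserved only along light rays.
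\end{abstract}

\maketitle

\section{Introduction}

Gravitational-wave detections and horizon-scale images now allow the Kerr geometry to be tested in the strong field. Since the correct alternative to general relativity, if any, is unknown, many tests use parametrised deformations of the Kerr metric. The most tractable ones keep Carter's fourth constant of motion \cite{Carter68}, which reduces the computation of orbits and shadows to quadratures.

Johannsen \cite{J13} and Konoplya, Stuchl\'ik and Zhidenko \cite{KSZ} constructed such families. Papadopoulos and Kokkotas \cite{PK18} placed them inside the separable class of Benenti and Francaviglia (BF) \cite{BF},
\beq\label{BF}
g^{ab}p_ap_b=\frac{A_2p_x^2+B_2p_y^2+(A_3+B_3)p_\phi^2+2(A_4+B_4)p_tp_\phi+(A_5+B_5)p_t^2}{A_1+B_1},
\eeq
with $A_i=A_i(x)$ and $B_i=B_i(y)$. They presented \eqref{BF} as the most general possibility. Later work has studied its subfamilies \cite{CY,PK21} and has recently characterised Kerr within it \cite{Baines}. Every metric \eqref{BF} is \emph{circular}: the planes orthogonal to the two Killing vectors are integrable. From this it has been inferred that non-circular black holes have no Carter constant \cite{DEH,BM}.

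The inference has a gap. The BF theorem characterises \emph{separability}. Besides the Killing tensor, it requires two eigenvectors of that tensor to be orthogonal to the Killing vectors. Eigenvector conditions of this kind also enter the general theory \cite{Woodhouse} and its version for light rays \cite{BCR}. They do not follow from the Killing equation. Indeed, a non-circular metric acts on the meridional motion like a magnetic field, and magnetic systems can have quadratic integrals without being separable \cite{DGRW,Yehia,FF,MW}.

Here we show that the local claim is false and that it becomes true, in a stronger global form, for black holes. The strongest result concerns conformal Killing tensors, which are all that the photon orbits require. It rests on a conservation law along the rotation axis that links the horizon to infinity. The reduction to a planar magnetic system and the holomorphic leading coefficient of its integrals are classical \cite{Birkhoff,Kol,FF}. Brink used the latter for circular vacuum metrics \cite{Brink}. The use of axis and horizon regularity follows the uniqueness theory of Carter \cite{Carter73}.

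Section II states the theorems. Section III applies them and gives the counterexample, and Section IV discusses their scope. The proofs of the theorems occupy the Appendices.

\section{Black holes with a Carter constant: an invariant criterion}

Let $\xi=\partial_t$ and $\psi=\partial_\phi$ be commuting Killing fields, with $\phi$ of period $2\pi$. We identify a symmetric tensor with the function $K=K^{ab}p_ap_b$ and call it \emph{invariant} if its Lie derivatives along $\xi$ and $\psi$ vanish.

A \emph{Carter tensor} is an invariant $K$ that is conserved along all geodesics and is not a constant combination of $g^{ab}p_ap_b$, $p_t^2$, $p_tp_\phi$ and $p_\phi^2$. A \emph{conformal Carter tensor} is defined in the same way, except that it need only be conserved along null geodesics, and the coefficient of $g^{ab}p_ap_b$ may be a function. The excluded combinations are called \emph{trivial}. Nothing is assumed about eigenvectors or about growth at infinity.

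By a \emph{regular black hole} we mean a smooth spacetime with the following properties.
\begin{itemize}
\item[(H1)] The exterior is swept out by $\xi$ from the interior of a hypersurface $S\simeq\{\mathbf z\in\mathbb R^3:|\mathbf z|\ge1\}$. Each orbit of $\xi$ crosses $S$ once and transversally, and $\psi$ rotates $S$ about the third axis. In the exterior, $\xi$ is timelike on the axis. Off the axis, $\psi$ is spacelike and the plane spanned by $\xi,\psi$ is timelike.
\item[(H2)] $\partial S$ is the bifurcation sphere of a Killing horizon of $\chi=\xi+\Omega_H\psi$, with surface gravity $\kappa>0$. The hypersurface $S$ leaves $\partial S$ in a spacelike direction.
\item[(H3)] In asymptotically Cartesian coordinates adapted to $\xi$ and $\psi$,
\beq
g_{ab}-\eta_{ab}=O(r^{-1}),\qquad \omega:=-\frac{g(\xi,\psi)}{g(\psi,\psi)}=\frac{2J}{r^3}+O(r^{-4}),
\eeq
and each derivative improves the fall-off by one power of $r$.
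\end{itemize}
Circularity, analyticity and equatorial symmetry are not assumed.

Off the axis any such metric can be written as $g=h+g(\xi_A,\xi_B)\vartheta^A\vartheta^B$. Here $\xi_A=(\xi,\psi)$, $\vartheta^t=dt+\mathcal A^t$ and $\vartheta^\phi=d\phi+\mathcal A^\phi$, while $h$ and the one-forms $\mathcal A^A$ live on the two-dimensional space of orbits. In isothermal coordinates, $h=\Lambda(dx^2+dy^2)$, we have
\beq\label{Ham}
g^{ab}p_ap_b=\frac{\Pi_x^2+\Pi_y^2+V}{\Lambda},\qquad \Pi_i=p_i-\mathcal A_i^Ap_A,\qquad V=-n\,(p_t+\omega p_\phi)^2+m\,p_\phi^2 ,
\eeq
where $n>0$ and $m=\Lambda/g(\psi,\psi)$. The metric is circular exactly when the linear form
\beq
F=(\partial_x\mathcal A^A_y-\partial_y\mathcal A^A_x)\,p_A
\eeq
vanishes.

Every regular black hole has global isothermal coordinates $x\ge0$, $0\le y\le\pi$, in which the horizon is $x=0$ and the axis is $y=0,\pi$ (Lemma \ref{coords}). They are unique up to $y\to\pi-y$, and we call them \emph{canonical}.

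\begin{thm}\label{main}
Consider a regular black hole in canonical coordinates.
\begin{itemize}
\item[(i)] It has a Carter tensor if and only if $F=0$, $\partial_x\partial_yV=0$ and $\partial_x\partial_y\Lambda=0$.
\item[(ii)] If $J\neq0$ and $\Omega_H\ne0$, it has a conformal Carter tensor if and only if $F=0$ and $\partial_x\partial_yV=0$.
\end{itemize}
When the tensor exists, $t$ and $\phi$ can be shifted by functions of $(x,y)$ so that throughout the exterior
\beq\label{normal}
g^{ab}p_ap_b=\frac1\Lambda\left[p_x^2+p_y^2+\Big(A_3(x)+\frac1{\sin^2y}\Big)p_\phi^2+2A_4(x)p_tp_\phi+\big(A_5(x)+B_5(y)\big)p_t^2\right],
\eeq
with $\Lambda=A_1(x)+B_1(y)$ in case (i). Up to a constant factor and trivial terms, the tensor is
\beq\label{Kform}
K=p_y^2+\frac{p_\phi^2}{\sin^2y}+B_5\,p_t^2-B_1\,g^{ab}p_ap_b ,
\eeq
where the last term is omitted in case (ii).
\end{thm}

Thus at most four radial and two angular functions remain of the ten in \eqref{BF}. There is also no need to search for separating coordinates: if the canonical ones fail, no Carter constant exists.

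Some models have a degenerate horizon, a horizon that is not Killing, or different asymptotics. Analytic models of this kind are covered by a second result.

\begin{thm}\label{analytic}
Consider a connected, real-analytic, stationary and axisymmetric region in which the orbits off the axis are timelike surfaces. Suppose that it contains a segment of the axis along which $g(\xi,\xi)$ is negative and not constant. If there is a Carter tensor, then the region is circular. Away from the axis and a discrete set of orbits, the metric is locally of the form \eqref{BF}.
\end{thm}

\section{Applications}

\subsection{The classical cases and a direct test}

For subextremal Kerr--Newman the canonical coordinates are given by $r-M=\sqrt{M^2-a^2-Q^2}\cosh x$ and $y=\theta$. Then $\Lambda=r^2+a^2\cos^2\theta$ and
\beq
V=-\frac{[(r^2+a^2)p_t+ap_\phi]^2}{\Delta}+\frac{(p_\phi+a\sin^2\theta\,p_t)^2}{\sin^2\theta},
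\eeq
so the conditions of Theorem \ref{main} hold by inspection.

Rotating solutions of modified theories are often computed in quasi-isotropic form,
\beq
ds^2=-N^2dt^2+P^2(dr^2+r^2d\theta^2)+Q^2r^2\sin^2\theta\,(d\phi-\omega\,dt)^2,
\eeq
with the horizon at $r=r_H$. Here $x=\ln(r/r_H)$ and $y=\theta$ are already canonical. For a regular black hole with $J\Omega_H\neq0$, light rays therefore have a Carter constant exactly when $\partial_r\partial_\theta$ annihilates the three functions
\beq
\frac{r^2P^2}{N^2},\qquad \frac{r^2P^2\omega}{N^2},\qquad \frac{P^2}{Q^2\sin^2\theta}-\frac{r^2P^2\omega^2}{N^2}.
\eeq
For massive particles it must also annihilate $r^2P^2$. A nonzero value at a single point rules the constant out.

\subsection{Kerr with an angle-dependent mass function}

The regular black holes discussed in \cite{DEH} replace $M$ by a function $\mathcal M(r,\theta)$ in ingoing Kerr coordinates. With $\Delta=r^2+a^2-2r\mathcal M$,
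\beq
(r^2+a^2\cos^2\theta)\,g^{ab}p_ap_b=\Delta p_r^2+2p_r[(r^2+a^2)p_v+ap_\phi]+p_\theta^2+\Big(a\sin\theta\,p_v+\frac{p_\phi}{\sin\theta}\Big)^2 .
\eeq
Completing the square in $p_r$ shows that $F$ is a nonvanishing multiple of $\partial_\theta\mathcal M$. On the axis $g(\xi,\xi)=-\Delta/(r^2+a^2)$, which is not constant if $\mathcal M\to M\neq0$ at infinity. Suppose that $\mathcal M$ is analytic in the outer region $\Delta>0$ and depends on $\theta$ there. By Theorem \ref{analytic}, the metric has no Carter tensor.

\subsection{A Carter constant outside the Benenti--Francaviglia class}

The following spacetime lifts a magnetic system similar to the polar-type systems of \cite{MW,Yehia}. Let $r(s)$ solve
\beq
r''=-2r^3,\qquad r(0)=0,\qquad r'(0)=1,
\eeq
so that $r'^2=1-r^4$, and let $s$ run from $0$ to the next zero of $r$. The function $r$ is odd about both endpoints. Hence
\beq\label{example}
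g=-(dt+\lambda r^2\cos\theta\,ds)^2+ds^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2)
\eeq
is an analytic Lorentzian metric on $\mathbb R\times S^3$.

\begin{prop}
For $\lambda\ne0$ the metric \eqref{example} has an irreducible Carter tensor. It cannot be put in the form \eqref{BF} on any open set, in any coordinates.
\end{prop}

\begin{proof}
Put $\rho=r\sin\theta$ and
\[
\Pi=p_s-\lambda r^2\cos\theta\,p_t,\qquad C=p_\theta^2+\frac{p_\phi^2}{\sin^2\theta},\qquad Y=\cos\theta\,\Pi-\frac{r'}r\sin\theta\,p_\theta .
\]
The Hamiltonian $\frac12(-p_t^2+\Pi^2+C/r^2)$ gives $\dot s=\Pi$, $\dot\theta=p_\theta/r^2$ and
\[
\dot\Pi=\frac{r'C}{r^3}+\lambda p_t\sin\theta\,p_\theta,\qquad
\dot p_\theta=\frac{\cos\theta\,p_\phi^2}{r^2\sin^3\theta}-\lambda p_tr^2\sin\theta\,\Pi .
\]
Since $(r'/r)'+r^{-2}=-r^2$, it follows that
\[
\dot C=-2\lambda p_t\,r^2\sin\theta\,\Pi p_\theta,\qquad
\dot Y=r^2\sin\theta\,\Pi p_\theta+\tfrac12\lambda p_t\,(\rho^2)^{\displaystyle\cdot}.
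\]
Therefore
\beq
K=C+2\lambda p_tY-\lambda^2\rho^2p_t^2
\eeq
is conserved. It extends across the axis by Appendix \ref{AppA}.

The Kaluza--Klein formula gives the scalar curvature $R=10r^2+\frac12\lambda^2\rho^2$, and then
\[
|\nabla R|^2=(80+2\lambda^2)R-4r^2(100+5\lambda^2+R^2).
\]
Thus $r^2$ and $\rho^2$ are functions of curvature invariants, so every local Killing field is tangent to the $(t,\phi)$ surfaces.

At $p_t=p_\phi=0$, a combination of the metric and products of Killing fields is consequently proportional to $p_s^2+p_\theta^2/r^2$. There $K=p_\theta^2$, so $K$ is irreducible. Finally, the planes orthogonal to the $(t,\phi)$ surfaces are not integrable on any open set, because $d(r^2\cos\theta\,ds)=r^2\sin\theta\,ds\wedge d\theta$. This excludes \eqref{BF}.
\end{proof}

In this example $g(\xi,\xi)=-1$, and all the other hypotheses of Theorem \ref{analytic} hold. The condition on $g(\xi,\xi)$ therefore cannot be removed.

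\section{Discussion}

The results can be summarised as follows.
\begin{itemize}
\item Two commuting Killing vectors and an irreducible Killing tensor do not imply the BF form, or even circularity.
\item For regular black holes they imply both, on the whole exterior, and the Carter constant is unique.
\item For rotating regular black holes, a Carter constant for light alone implies the BF form up to a conformal factor.
\item The existence of the constant is decided by a differential test in canonical coordinates.
\end{itemize}

We have treated only invariant tensors of rank two, so the question about higher rank raised in \cite{DEH} is not addressed. We have also not decided the conformal case when $J\Omega_H=0$, where the argument given here does fail. For Schwarzschild, $w=n^{-1/2}\sin y\;p_t$ is a nonzero regular solution of the linear equation \eqref{Dw}. It describes a non-circular deformation that keeps a conformal Carter tensor to first order. Whether an exact black hole of this kind exists is left open.

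\appendix

\section{The equations on which the proofs rest}\label{AppA}

We use one standard fact \cite{Eastwood,BCEG}. In flat space, every trace-free conformal Killing tensor of rank two is a polynomial of degree at most four. Correspondingly, for any metric the conformal Killing equation expresses all fifth derivatives of the trace-free part linearly in terms of lower ones. The coefficients depend smoothly on a finite jet of the metric. The Killing equation does the same for third derivatives.

The jets of a solution thus obey linear ordinary differential equations along curves. It follows that solutions extend smoothly across the axis and up to the bifurcation sphere. They are analytic if the metric is.

In isothermal coordinates put $\Pi=\Pi_x+i\Pi_y$ and $\partial=\frac12(\partial_x-i\partial_y)$. Every invariant quadratic function has a unique decomposition
\beq\label{decomp}
K=\tfrac12\mathrm{Re}(\bar q\,\Pi^2)+\mathrm{Re}(\bar\ell\,\Pi)+W+f\,g^{ab}p_ap_b .
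\eeq
Here $q=K^{xx}-K^{yy}+2iK^{xy}$ and $f$ are functions of $(x,y)$. The coefficient $\ell=\ell_1+i\ell_2$ is linear in $(p_t,p_\phi)$, and $W$ is quadratic. The eigenvector hypothesis of the BF theorem is the condition $\ell=0$.

Up to parametrisation, null geodesics obey
\[
\dot x+i\dot y=\Pi,\qquad \dot\Pi=-iF\Pi-\bar\partial V,\qquad |\Pi|^2=-V .
\]
At each point $V<0$ for an open set of values of $(p_t,p_\phi)$, and for each of these the phase of $\Pi$ is arbitrary. Setting to zero the Fourier modes $3,2,1,0$ of $\dot K$ in this phase gives
\begin{align}
\bar\partial q&=0,\label{e3}\\
\bar\partial\ell&=-iFq,\label{e2}\\
2\bar\partial W&=\tfrac12V\partial q+q\,\partial V-iF\ell,\label{e1}\\
\partial_x(\ell_1V)+\partial_y(\ell_2V)&=0.\label{e0}
\end{align}
These are polynomial identities in $(p_t,p_\phi)$.

For particles of mass $\mu$ the same calculation applies with
\beq\label{mass}
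V\to V+\mu^2\Lambda,\qquad W\to W-\mu^2f .
\eeq
A Killing tensor satisfies the resulting equations for every $\mu$.

\section{Canonical coordinates}\label{AppB}

Write $p_\chi=p_t+\Omega_Hp_\phi$. The words even and odd refer to reflection across $x=0$, $y=0$ or $y=\pi$.

\begin{lem}\label{coords}
A regular black hole has canonical coordinates, with the following properties.
\begin{itemize}
\item[(a)] $\Lambda$ is smooth, positive and even, and
\beq\label{Vreg}
V=-\frac{p_\chi^2}{\kappa^2x^2}+\frac{p_\phi^2}{\sin^2y}+\widetilde V
\eeq
with $\widetilde V$ smooth and even.
\item[(b)] For an invariant conformal Killing tensor, $q$ and $\ell$ are smooth up to the boundary, and $q$ is real on it. The component $\ell_1$ is odd in $x$ and even in $y$, while $\ell_2$ is even in $x$ and odd in $y$.
\item[(c)] For a suitable constant multiple $\rr$ of $e^x$, as $x\to\infty$,
\[
n=\rr^2+O(\rr^{3/2}),\qquad m=\frac1{\sin^2y}+O(\rr^{-1/2}),\qquad \omega=\frac{2J}{\rr^3}+O(\rr^{-7/2}).
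\]
All $x$- and $y$-derivatives of the error terms obey the same bounds.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Reflection.} At a pole of $\partial S$ choose normal coordinates $(T,X,Y,Y')$ in which $\chi$ boosts $(T,X)$ and $\psi$ rotates $(Y,Y')$. At other points of the horizon or the axis only one of these pairs is needed, and the argument is the same.

The orbit space is represented by $T=Y'=0$ with $X,Y\ge0$. There the invariant coordinates $(X^2-T^2)^{1/2}$ and $(Y^2+Y'^2)^{1/2}$ have differentials $dX$ and $dY$. An invariant tensor is unchanged by $(Y,Y')\to-(Y,Y')$. Its Taylor series at $T=X=0$ is unchanged by $(T,X)\to-(T,X)$, since a boost-invariant monomial has an even number of null factors. Hence $h^{ij}=g^{ij}$ and $K^{ij}$ extend smoothly by reflection, and by (H1) and (H2) the extended $h$ is positive definite. In particular, $K^{xy}$ will vanish on the boundary.

\emph{Uniformisation.} Doubled across the axis, the orbit space is a plane with a disc removed. Let $Z=z+i\rho$ be the asymptotic meridional coordinate. By (H3) the Beltrami coefficient of $h$ is $O(1/r)$, and in the coordinate $1/Z$ it is Lipschitz at the origin. The end is thus conformally a puncture, and isothermal coordinates are $C^{1,1/2}$ there \cite{AIM}.

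The doubled surface is therefore conformal to $\{|\zeta|\ge1\}$, and $\zeta$ is unique up to rotation and conjugation. We choose it so that the axis is real. Then
\[
\zeta=\mathrm{const}\cdot Z\,\big(1+O(r^{-1/2})\big).
\]
Interior elliptic estimates on dyadic annuli give the corresponding bounds for derivatives. Set $x+iy=\ln\zeta$. By Schwarz reflection these coordinates respect all the reflections, so $\Lambda$ is smooth and even.

\emph{Proof of (a) and (c).} By parity,
\[
g(\chi,\chi)=-x^2e_1,\qquad g(\psi,\psi)=e_2\sin^2y,\qquad g(\chi,\psi)=e_3\,x^2\sin^2y,
\]
with $e_i$ smooth and even. Moreover $e_1=\kappa^2\Lambda$ at the horizon and $e_2=\Lambda$ on the axis. With $E=e_1e_2+e_3^2x^2\sin^2y>0$, the inverse Gram matrix is
\[
G^{\chi\chi}=-\frac{e_2}{x^2E},\qquad G^{\chi\psi}=\frac{e_3}E,\qquad G^{\psi\psi}=\frac{e_1}{E\sin^2y}.
\]
Since $V=\Lambda G^{AB}p_Ap_B$, this gives \eqref{Vreg}. Part (c) follows from (H3) and the estimate for $\zeta$. For $m$ we also use Taylor's formula, since $m\sin^2y$ is even and equals $1$ on the axis.

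\emph{Proof of (b).} We have $\ell_i=2K(dx^i,\xi_B^\flat)\,G^{AB}p_A$. The function $K(dY,\chi^\flat)$ is even in $X$ and vanishes at $X=0$. The function $K(dX,\chi^\flat)$ is odd in $X$. It is also $O(X^2)$, because $\chi^\flat=-\kappa X\,dT+O(X^2)$ and boost invariance gives $K^{XT}=0$ at $X=0$. Both functions are thus divisible by $X^2$, which cancels the pole of $G^{\chi\chi}$. The same argument with $\psi^\flat$ cancels the pole of $G^{\psi\psi}$. The parities are those of an invariant vector field.
\end{proof}

\begin{lem}\label{qconst}
In canonical coordinates, $q$ is a real constant for every invariant conformal Killing tensor.
\end{lem}

\begin{proof}
We may take $K$ trace-free, since this changes only $f$ in \eqref{decomp}.

Consider first flat space, with $(x,y)=(z,\rho)$, $F=0$ and $V=-p_t^2+p_\phi^2/\rho^2$. Write $\ell=\ell^tp_t+\ell^\phi p_\phi$.
\begin{itemize}
\item The $p_t^3$ and $p_t^2p_\phi$ terms of \eqref{e0} say that $\ell^t$ and $\ell^\phi$ are divergence-free. The remaining terms then give $\ell_2=0$. By \eqref{e2}, $\ell$ is constant.
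\item The $p_t^2$ term of \eqref{e1} is $2\bar\partial W^{tt}=-\frac12\partial q$. The holomorphic function $\partial^2q$ is therefore real, hence constant.
\end{itemize}
Each homogeneous part of the polynomial $K$ is again an invariant solution. A part of degree at least three has $q=\ell=0$. Its $W$ is then constant by \eqref{e1}, and zero by homogeneity. Such a part is pure trace and vanishes. Invariant flat solutions thus have degree at most two.

Let $\mathcal N(L)$ be the maximum of the Cartesian components of $K$ on $L\le r\le2L$. All flat solutions satisfy $\mathcal N(b)\le C_0b^2\mathcal N(1)$ for $b\ge1$, with a single constant $C_0$. Fix $b>1$ with $C_0<b^{1/2}$. We claim that on the black hole
\[
\mathcal N(bL)\le b^{5/2}\mathcal N(L)\qquad\text{for all large }L .
\]

Suppose this fails along a sequence $L_j\to\infty$. Rescale the coordinates by $L_j$ and normalise $K$ to unit $C^4$ norm on $1\le r\le2b$. The rescaled metrics converge smoothly to $\eta$, so the fifth derivatives of $K$ are bounded by Appendix \ref{AppA}. A subsequence then converges in $C^4$ to a nonzero invariant flat solution with $\mathcal N(b)\ge b^{5/2}\mathcal N(1)$. This contradicts the choice of $b$.

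Iterating the claim gives $K=O(r^{5/2})$. As $dx$ and $dy$ are $O(1/r)$, we obtain $q=O(|\zeta|^{1/2})$. By \eqref{e3}, $q$ has a Laurent expansion $\sum q_j\zeta^j$, and the bound removes all $j\geq1$. Reality on $|\zeta|=1$ gives $q_{-j}=\bar q_j$, so only a real $q_0$ remains.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $K$ be an invariant conformal Killing tensor. Since $q$ is real, the real part of \eqref{e2} reads $\partial_x\ell_1=\partial_y\ell_2$. Hence
\[
\ell_1=w_y,\qquad \ell_2=w_x,
\]
for a smooth function $w$, linear in $(p_t,p_\phi)$. We normalise $w(0,0)=0$. By Lemma \ref{coords}(b), $w$ is odd across $x=0$ and $y=0$. Equation \eqref{e0} becomes
\beq\label{Dw}
D[w,V]:=2w_{xy}V+w_yV_x+w_xV_y=0 .
\eeq
The main task is to prove that $w=0$.

\begin{lem}\label{goursat}
Let $\Phi>0$ be smooth for $x>0$, $0\le y\le\pi$. Suppose that $\max_y|\Phi_x/\Phi|\cdot\max_y|\Phi_y/\Phi|$ is bounded on bounded intervals of $x$. Let $v$ be smooth, with $D[v,\Phi]=0$ and $v(x,0)=0$. If $\sqrt\Phi\,v_y\to0$ uniformly as $x\to0$, then $v=0$.
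\end{lem}

\begin{proof}
The functions $P=\sqrt\Phi\,v_y$ and $Q=\sqrt\Phi\,v_x$ satisfy
\[
P_x=-\frac{\Phi_y}{2\Phi}Q,\qquad Q_y=-\frac{\Phi_x}{2\Phi}P,\qquad Q(x,0)=0 .
\]
Let $\sigma(x)=\max_y|P|$. Integrating the second equation in $y$ and then the first in $x$ gives $\sigma(x)\le C\int_0^x\sigma$ on any bounded interval. Gronwall's inequality gives $P=0$, and so $v=0$.
\end{proof}

\subsection{Killing tensors}

By \eqref{mass}, a Killing tensor also satisfies $D[w,\Lambda]=0$. The function $\Lambda$ is smooth and positive up to $x=0$, where $w_y=0$. Lemma \ref{goursat}, applied to both coefficients of $w$, gives $w=0$.

\subsection{Conformal Killing tensors: the axis}

Now assume $J\Omega_H\neq0$. In this subsection $n$ and $\omega$ denote their values on $y=0$, and a prime denotes $d/dx$. Put
\[
\nu=n^{-1/2},\qquad \tau=p_t+\omega p_\phi ,
\]
so that $\tau'=\omega'p_\phi$. Use the Taylor expansions
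\[
w=\alpha y+\beta y^3+\gamma y^5+\dots,\qquad V=\frac{p_\phi^2}{y^2}+U+U_1y^2+\dots,
\]
and write
\[
\alpha=\alpha_1\tau+\alpha_2p_\phi,\quad \beta=\beta_1\tau+\beta_2p_\phi,\quad
U=-\frac{\tau^2}{\nu^2}+kp_\phi^2,\quad U_1=u_0\tau^2+2u_1\tau p_\phi+u_2p_\phi^2 .
\]
By \eqref{Ham}, $u_0=-\frac12n_{yy}$ and $u_1=-\frac12n\,\omega_{yy}$ at $y=0$.

The orders $y^0$ and $y^2$ of \eqref{Dw} are
\begin{align}
2\alpha'U+\alpha U'+4\beta'p_\phi^2&=0,\label{ax0}\\
6\beta'U+3\beta U'+4\alpha'U_1+\alpha U_1'+8\gamma'p_\phi^2&=0.\label{ax2}
\end{align}
The $\tau^3$ and $\tau^2p_\phi$ terms of \eqref{ax0} give $(\alpha_1/\nu)'=0$ and $(\alpha_2/\nu)'=-2\omega'\alpha_1/\nu$. So, for two constants $c$ and $d$,
\beq\label{alpha}
\alpha_1=c\nu,\qquad \alpha_2=e\nu,\qquad e=d-2c\omega .
\eeq
The other two terms of \eqref{ax0} are
\begin{align}
4\beta_1'&=-c(2k\nu'+k'\nu)+2e\omega'/\nu,\label{b1}\\
4\beta_2'&=-e(2k\nu'+k'\nu)+2ck\nu\omega'-4\beta_1\omega'.\label{b2}
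\end{align}
The $\tau^3$ and $\tau^2p_\phi$ terms of \eqref{ax2} are
\begin{align}
6(\beta_1/\nu)'&=c\nu(4\nu'u_0+\nu u_0'),\label{b3}\\
6(\beta_2/\nu)'&=e\nu(4\nu'u_0+\nu u_0')-12\omega'\beta_1/\nu+2c\nu(4\nu'u_1+\nu u_1'-\nu\omega'u_0).\label{b4}
\end{align}

As $x\to\infty$, Lemma \ref{coords}(c) gives
\[
\nu\sim\rr^{-1},\quad \nu'\sim-\rr^{-1},\quad \omega'\sim-6J\rr^{-3},\quad k=O(1),\quad u_0,u_0'=O(\rr^2),\quad u_1,u_1'=O(\rr^{-1}).
\]
Then \eqref{b3} gives $\beta_1=O(x/\rr)$.

\emph{The angular momentum forces $d=0$.} Let $\delta=e\beta_1-c\beta_2$. Using $e'=-2c\omega'$, the pairs \eqref{b1}, \eqref{b2} and \eqref{b3}, \eqref{b4} give respectively
\begin{align}
2\delta'&=\omega'\left(e^2/\nu-2c\beta_1-c^2k\nu\right),\label{d1}\\
3(\delta/\nu)'&=-c^2\nu\,(4\nu'u_1+\nu u_1'-\nu\omega'u_0).\label{d2}
\end{align}
Equation \eqref{d1} implies
\[
\delta'=-3Jd^2\,\rr^{-2}+o(\rr^{-2}).
\]
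The right side of \eqref{d2} is $O(\rr^{-3})$. Thus $\delta/\nu=\delta_0+O(\rr^{-3})$ for a constant $\delta_0$, and
\[
\delta'=\delta_0\nu'+O(\rr^{-4}).
\]
Comparing the order $\rr^{-1}$ gives $\delta_0=0$, and the order $\rr^{-2}$ then gives $Jd^2=0$. Hence $d=0$.

\emph{The rotation of the horizon forces $c=0$.} Define
\beq
I=2\beta_1\nu+ck\nu^2+\tfrac13c\,u_0\nu^4-2\omega(d-c\omega).
\eeq
Equation \eqref{b3} says that $\beta_1'\nu-\beta_1\nu'=\frac16c\,(u_0\nu^4)'$. Therefore
\[
I'=4\beta_1'\nu+c(k\nu^2)'-2e\omega'=0,
\]
where the last step is \eqref{b1}. So $I$ is constant along the axis. Every term of $I$ tends to zero at infinity, and hence $I=0$.

At the horizon, \eqref{Vreg} shows that $\nu\to0$, that $\omega=\Omega_H+O(x^2)$, and that $k$ and $u_0$ stay bounded. The coefficient $\beta_1$ is bounded because $w$ is smooth. It follows that
\beq
\Omega_H(d-c\,\Omega_H)=0 .
\eeq
Since $d=0$ and $\Omega_H\ne0$, we obtain $c=0$. By \eqref{alpha}, $\alpha=0$ along the whole half-axis $y=0$.

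\subsection{Conformal Killing tensors: the horizon and the exterior}

Near the horizon expand
\[
w=x\,b(y)+x^3b_1(y)+\dots,\qquad V=-\frac{p_\chi^2}{\kappa^2x^2}+T(y)+\dots .
\]
The function $b$ is odd, and $\alpha=0$ gives $b_y(0)=0$. So $b=O(y^3)$. The order $x^0$ of \eqref{Dw} is
\beq\label{hor}
2b_yT+b\,T_y=4\kappa^{-2}p_\chi^2\,\partial_yb_1 .
\eeq
At $p_\chi=0$ we have $T=m_Hp_\phi^2$, where $m_H=m(0,y)$ is positive on $(0,\pi)$ and behaves as $y^{-2}$ at the pole.

Write $b=b^\chi p_\chi+b^\phi p_\phi$. Setting $p_\chi=0$ in \eqref{hor} shows that $\sqrt{m_H}\,b^\phi$ is constant. Its limit at $y=0$ is zero, so $b^\phi=0$. Dividing \eqref{hor} by $p_\chi$ and again setting $p_\chi=0$ gives $b^\chi=0$ in the same way. Thus $w=O(x^3)$.

Now restore the $y$-dependence of $n$, and write $w=w^tp_t+w^\phi p_\phi$. Setting $p_\phi=0$ in \eqref{Dw} gives $D[w^t,n]=0$. By \eqref{Vreg}, $\kappa^2x^2n$ is smooth and equals $1+O(x^2)$. Hence
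\[
n_x/n=O(1/x),\qquad n_y/n=O(x^2),\qquad \sqrt n\,w^t_y=O(x^2).
\]
Lemma \ref{goursat} yields $w^t=0$. Dividing \eqref{Dw} by $p_\phi$ and setting $p_\phi=0$ then gives $D[w^\phi,n]=0$, and likewise $w^\phi=0$.

\subsection{Conclusion}

In both cases $\ell=0$ and $q$ is a real constant. Equations \eqref{e2} and \eqref{e1} reduce to
\beq\label{final}
qF=0,\qquad W_x=\tfrac12qV_x,\qquad W_y=-\tfrac12qV_y .
\eeq
For a Killing tensor, \eqref{mass} adds $f_x=-\frac12q\Lambda_x$ and $f_y=\frac12q\Lambda_y$.

If $q=0$, then $K$ is trivial. Consequently $q$ determines $K$ up to trivial terms, which proves uniqueness. If $q\ne0$, then $F=0$ and $V_{xy}=0$, and in case (i) also $\Lambda_{xy}=0$.

Conversely, suppose that these conditions hold. The forms $\mathcal A^A$ are closed on a simply connected strip, so shifts of $t$ and $\phi$ remove them. Also, $V$ is the sum of a function of $x$ and a function of $y$. As $x\to\infty$, Lemma \ref{coords}(c) gives $m-n\omega^2\to1/\sin^2y$ and $n\omega\to0$. This fixes the angular parts of the $p_\phi^2$ and $p_tp_\phi$ coefficients and yields \eqref{normal}.

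The function \eqref{Kform} is the separation constant of the Hamilton--Jacobi equation for \eqref{normal}. It has $q\ne0$, so it is not trivial, and it extends across the axis by Appendix \ref{AppA}. This completes the proof. \qed

\section{Proof of Theorem \ref{analytic}}

By \eqref{e0} and \eqref{mass}, both $\ell V$ and $\ell\Lambda$ are divergence-free. The vector field $\ell$ therefore annihilates $G=V/\Lambda=G^{AB}p_Ap_B$.

Take Gaussian coordinates $(z,\rho)$ for $h$ about the axis, near a point where $\partial_zg(\xi,\xi)\ne0$. The parity argument of Lemma \ref{coords} shows that $G-p_\phi^2/\rho^2$ is smooth. On the axis its $p_t^2$ coefficient is $1/g(\xi,\xi)$.

As $\rho\to0$, the quadratic form $\rho^3G_\rho$ tends to $-2p_\phi^2$, while $G_z$ tends to a form with nonzero $p_t^2$ coefficient. The two limits have no common factor, so their resultant is nonzero. By continuity, $G_\rho$ and $G_z$ are coprime for small $\rho>0$.

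In the identity $\ell^zG_z+\ell^\rho G_\rho=0$, the quadratic form $G_\rho$ must then divide the linear form $\ell^z$. Hence $\ell^z=\ell^\rho=0$ on an open set. Since $K$ is analytic, $\ell=0$ throughout the region.

If $q$ vanished identically, \eqref{e1} and \eqref{mass} would make $K$ trivial. So the holomorphic coefficient $q$ has only isolated zeros, and \eqref{e2} gives $F=0$. Away from the zeros, a holomorphic change of coordinate makes $q=1$. Then \eqref{final} and its massive counterpart give $V_{xy}=\Lambda_{xy}=0$, which is the form \eqref{BF}. \qed

\end{document}
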